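\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\step}[1]{\begin{center}\fbox{\bfseries #1}\end{center}}

\title[Maximal real hypersurfaces in abelian varieties]{Maximal real hypersurfaces in abelian threefolds and fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Smith--Thom inequality bounds the total mod $2$ Betti number of the real locus of a variety by that of its complex locus. Harnack and Viro proved that it is sharp in every degree for plane curves and for surfaces in projective space. We study the same problem for smooth ample hypersurfaces in abelian varieties, where the degree is replaced by the type of the polarization. We prove that the bound is attained on abelian threefolds for every primitive type and for twice every primitive type, and on abelian fourfolds for every type $(1,1,1,d)$. In particular there is a real principally polarized abelian fourfold whose theta divisor is smooth and maximal. The main tool is a lattice sum which deforms a theta function on the product of an abelian variety and an elliptic curve. Its real zero set is the disjoint union of a product and a blow-up along a polar variety.
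\end{abstract}

\maketitle
\tableofcontents

\section{Context and main result}

\subsection{Context}
Write $b_*$ for the sum of the Betti numbers with $\Z/2$ coefficients. Every smooth real projective variety $X$ satisfies the \emph{Smith--Thom inequality}
\begin{equation}\label{eq:smith}
b_*(X(\R))\leq b_*(X(\C)),
\end{equation}
and $X$ is called \emph{maximal} if equality holds; see the survey \cite{DK}. For a connected curve, \eqref{eq:smith} is Harnack's bound: the number of real components, or \emph{ovals}, is at most the genus plus one.

A basic problem for any family of varieties is to decide whether it has a maximal member. Harnack \cite{Ha} found maximal plane curves of every degree, and Viro \cite{Vi} found maximal surfaces of every degree in $\PP^3$. Itenberg and Viro \cite{IV} constructed asymptotically maximal hypersurfaces in every projective space. The answer can be negative in other ambient spaces: Bertrand \cite{Be} gave Newton polytopes that admit no maximal hypersurface.

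This paper concerns hypersurfaces in abelian varieties. The constructions above make use of hyperplanes or of a toric boundary, and an abelian variety has neither. We use instead the two real circles of an elliptic curve.

\subsection{Main result}

\begin{definition}
A \emph{real abelian variety} is an abelian variety $A=\C^g/\Lambda$ with $\overline{\Lambda}=\Lambda$, with the real structure induced by complex conjugation. A \emph{real hypersurface of type} $(d_1,\dots,d_g)$, where $d_1\mid\dots\mid d_g$, is a conjugation invariant effective ample divisor on $A$ whose polarization has this type. We put $h=d_1\cdots d_g$. The type is \emph{primitive} if $d_1=1$.
\end{definition}

\begin{theorem}\label{thm:main}
In each of the following cases there is a real abelian variety of dimension $g$ containing a smooth maximal real hypersurface $X$ of the given type.
\begin{enumerate}
\item[(a)] $g=2$ and any type. Here $b_*(X(\R))=2h+4$.
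\item[(b)] $g=3$ and any type with $d_1\leq 2$. Here $b_*(X(\R))=6h+24$.
\item[(c)] $g=4$ and any type $(1,1,1,d)$. Here $b_*(X(\R))=24d+116$.
\end{enumerate}
In particular, smooth maximal theta divisors exist for $g\leq 4$.
\end{theorem}

\begin{remark}[Relevance]
Part (b) is the analogue of Viro's theorem for primitively polarized abelian threefolds. For $d_1=1$ the real locus is explicit. It consists of $h+2$ tori, together with four more tori blown up at a total of $2h$ points. Part (a) is elementary, but we need it with additional control over real tangents and real intersections in order to prove (b) and (c).
\end{remark}

\begin{remark}[Previous related work]
A smooth theta divisor in dimension $g=3$ is the symmetric square of a plane quartic. Symmetric powers of maximal curves are maximal \cite{BD,Fr}, so the type $(1,1,1)$ in (b) was known. That argument does not give (c), because the theta divisor of a Jacobian is singular for $g\geq4$. We know of no earlier treatment of (b) for general types, or of (c). Other maximal varieties of higher dimension come from moduli constructions \cite{BS,Fu}, while the Hilbert square of a maximal abelian variety of dimension at least two is not maximal \cite{KR}.

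Our smoothing of reducible divisors is the classical small perturbation method of \cite{Ha,Vi}. The first order term of the lattice sum in Section \ref{sec:factor} is the familiar one given by the heat equation for theta functions near a product. The successive choice of small coefficients in Claim \ref{claim:psi} is a one-variable instance of Viro's patchworking idea.
\end{remark}

\begin{remark}[Future directions]
Theorem \ref{thm:main} does not settle the problem for all abelian varieties. We prove neither existence nor nonexistence for threefolds with $d_1\geq3$, for the remaining types on fourfolds, or for any type with $g\geq5$. Lemma \ref{lem:factor} holds in all dimensions, and it suggests looking for maximal polar varieties as the next step.
\end{remark}

\subsection{Structure of the paper}
In {\bf Section \ref{sec:prelim}} we compute the right side of \eqref{eq:smith} and prove the perturbation lemma used throughout.

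In {\bf Section \ref{sec:factor}} we pass from a hypersurface of type $(d_1,\dots,d_n)$ to one of type $(1,d_1,\dots,d_n)$ and determine its real locus. This is Lemma \ref{lem:factor}.

In {\bf Section \ref{sec:curves}} we construct the curves of part (a), in Lemmas \ref{lem:curve1} and \ref{lem:curve2}.

In {\bf Section \ref{sec:three}} we prove part (b). In {\bf Section \ref{sec:four}} we find a maximal polar curve on a maximal surface and deduce part (c).

\section{Complex Betti numbers and small perturbations}\label{sec:prelim}

\subsection{The complex side}

\begin{claim}\label{claim:betti}
A smooth hypersurface $X$ of type $(d_1,\dots,d_g)$ has
\[
b_*(X(\C))=g!\,h+4\sum_{\substack{0\leq i\leq g-2\\ i\equiv g \bmod 2}}\binom{2g}{i}.
\]
For $g=2,3,4$ this equals $2h+4$, $6h+24$ and $24h+116$ respectively.
\end{claim}

\begin{proof}
Let $m=g-1$ and $L=\mc{O}_A(X)$. The Lefschetz hyperplane theorem gives $b_i(X(\C))=\binom{2g}{i}$ for $i<m$. Since $A$ has trivial tangent bundle, $c(X)=(1+c_1(L))^{-1}$. Hence the Euler characteristic satisfies $(-1)^m\chi(X(\C))=L^g=g!\,h$. By Poincar\'e duality,
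\[
b_*-(-1)^m\chi=2\sum_{i\not\equiv m \bmod 2}b_i=4\sum_{\substack{i<m\\ i\not\equiv m\bmod 2}}b_i. \qedhere
\]
\end{proof}

By \eqref{eq:smith}, it is therefore enough to prove that the numbers in Theorem \ref{thm:main} are lower bounds for $b_*(X(\R))$.

\subsection{Smoothing a reducible hypersurface}
Let $\mc{M}\to T$ be a proper submersion with fibers $M_\eps$, and let $F$ be a section of a line bundle on $\mc{M}$, with restrictions $F_\eps$. We allow two settings. In the \emph{smooth} one, $T$ is an interval about $0$ and the line bundles are real. In the \emph{holomorphic} one, $T$ is a disc about $0$ and all the data are holomorphic.

Suppose that $F_0=s_1s_2$, where $s_1,s_2$ are sections of line bundles on $M_0$ which are transverse to zero, and whose zero sets meet transversally in $Z$. Both $F_0$ and its differential vanish along $Z$. Thus
\[
\dot F:=\frac{\partial F}{\partial \eps}\Big|_Z
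\]
is a section over $Z$ which does not depend on local trivializations.

\begin{lemma}\label{lem:smoothing}
Assume that $\dot F$ is transverse to zero on $Z$.
\begin{enumerate}
\item[(i)] The section $F_\eps$ is transverse to zero for all small $\eps\neq0$.
\item[(ii)] In the smooth setting, the diffeomorphism type of $\{F_\eps=0\}$ for small $\eps>0$ depends only on $M_0$, $F_0$ and $\dot F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, there are singular zeros of $F_\eps$ along a sequence of nonzero $\eps\to0$. By properness we may assume that they converge, and the limit lies in $Z$. Near the limit choose fiber coordinates $(s_1,s_2,x)$ and write $F=s_1s_2+\eps R$. At a singular zero,
\[
s_2=-\eps\,\partial_{s_1}R,\qquad s_1=-\eps\,\partial_{s_2}R,\qquad \partial_xR=0,\qquad s_1s_2+\eps R=0.
\]
So $s_1,s_2=O(\eps)$, and then $R=O(\eps)$. In the limit $\dot F=\partial_x\dot F=0$, a contradiction.

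For (ii), take two families with the same data, and trivialize the families and their line bundles over $T$. The linear interpolation of the two sections has the same $F_0$ and $\dot F$. The argument for (i) is uniform in the interpolation parameter, which lies in $[0,1]$. For fixed small $\eps>0$, Ehresmann's theorem then identifies the two zero sets.
\end{proof}

We will also use, without further comment, that a component of $\{F_0=0\}$ disjoint from $Z$ persists for small $\eps$.

\section{Construction of hypersurfaces by adding an elliptic factor}\label{sec:factor}

\subsection{Theta functions and polar varieties}

\begin{definition}[The elliptic curve]\label{def:E}
Let $E=\C/(\Z+i\Z)$. Its real circles are $E^0=\R/\Z$ and $E^1=i/2+\R/\Z$. Let
\[
\theta(w)=\sum_{k\in\Z+1/2}c_ke^{2\pi ikw},\qquad c_k=e^{-\pi k^2-\pi ik},
\]
be Jacobi's odd theta function. Its zeros are the points of $\Z+i\Z$, all simple, and it is positive on $(0,1)$. Put $\rho=(\theta'/\theta)'$.
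\end{definition}

The function $\rho$ is a real elliptic function of degree two with a double pole at $0$. Its mean over $E^1$ is zero, since $\theta'/\theta$ has period $1$. Therefore $\rho$ has two simple zeros, and both lie on $E^1$.

Let $D$ be a smooth real ample hypersurface in a real abelian variety $B=\C^n/\Lambda$. It is the divisor of a \emph{theta function}, that is, of an entire function with
\begin{equation}\label{eq:theta}
f(z+\lambda)=\exp(\ell_\lambda(z)+a_\lambda)f(z)\qquad(\lambda\in\Lambda),
\end{equation}
where $\ell_\lambda$ is a complex linear form depending additively on $\lambda$. We always take $f$ \emph{real}, meaning that $f(\bar z)=\overline{f(z)}$. This is possible because the canonical theta function of a divisor is unique up to a scalar \cite[Chapters 2 and 3]{BL}, and $\overline{f(\bar z)}$ is again canonical. Reality implies $\ell_{\bar\lambda}(\bar z)=\overline{\ell_\lambda(z)}$.

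\begin{definition}[Polar variety]
For $u\in\R^n$ let $f_u$ be the derivative of $f$ in the direction $u$. By \eqref{eq:theta}, it restricts to a real section of $\mc{O}_B(D)|_D$. Its zero locus $P_u\subset D$ is the \emph{polar variety} of $u$. We call $P_u$ \emph{transverse} if this section is transverse to zero.
\end{definition}

\subsection{The deformation}
Fix $u\in\R^n$ and define
\begin{equation}\label{eq:F}
F_\eps(z,w)=\sum_{k\in\Z+1/2}c_ke^{2\pi ikw}f(z+2\pi ik\eps u).
\end{equation}
Equation \eqref{eq:theta} gives a bound $|f(z)|\leq\exp(K(1+|z|^2))$ for some constant $K$. So for $\eps$ in a small disc the sum converges locally uniformly, and it is holomorphic in $(\eps,z,w)$. Its expansion in $\eps$ begins
\begin{equation}\label{eq:expansion}
F_\eps=\theta(w)f(z)+\eps\,\theta'(w)f_u(z)+O(\eps^2).
\end{equation}
Using \eqref{eq:theta} and the identity $c_ke^{-2\pi k}=-e^{\pi}c_{k+1}$, we obtain
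\begin{align*}
F_\eps(z,w+1)&=-F_\eps(z,w),\\
F_\eps(z+\lambda,\,w-\eps\ell_\lambda(u))&=\exp(\ell_\lambda(z)+a_\lambda)\,F_\eps(z,w),\\
F_\eps(z+2\pi i\eps u,\,w+i)&=-e^{\pi-2\pi iw}\,F_\eps(z,w).
\end{align*}
Let $\Lambda_\eps\subset\C^{n+1}$ be generated by $(0,1)$, $(2\pi i\eps u,i)$ and the vectors $(\lambda,-\eps\ell_\lambda(u))$. For small $\eps$ this is a lattice, and $F_\eps$ is a theta function for it. We get a holomorphic family of complex tori and divisors
\[
X_\eps=\{F_\eps=0\}\subset A_\eps=\C^{n+1}/\Lambda_\eps,
\]
with $A_0=B\times E$ and $X_0=(D\times E)\cup(B\times\{0\})$. For real $\eps$, the lattice $\Lambda_\eps$ is conjugation invariant, and $F_\eps$ is real because $\overline{c_k}=c_{-k}$.

\begin{lemma}\label{lem:factor}
Suppose that $D$ has type $(d_1,\dots,d_n)$ and that $P=P_u$ is transverse. For small $\eps>0$, the divisor $X_\eps$ is a smooth real hypersurface of type $(1,d_1,\dots,d_n)$. There are diffeomorphisms
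\[
A_\eps(\R)\cong B(\R)\times(E^0\sqcup E^1),\qquad
X_\eps(\R)\cong\big(D(\R)\times S^1\big)\ \sqcup\ \Bl_{P(\R)}B(\R),
\]
where $\Bl$ is the real blow-up. Consequently
\begin{equation}\label{eq:recursion}
b_*(X_\eps(\R))=2\,b_*(D(\R))+b_*(B(\R))+b_*(P(\R)).
\end{equation}
\end{lemma}

\begin{proof}\mbox{}
\step{Type and smoothness}
The first Chern class of $X_\eps$ is locally constant in the family. At $\eps=0$ it is the product polarization, which has type $(1,d_1,\dots,d_n)$. An effective divisor on a complex torus with nondegenerate Chern class is ample \cite[Chapter 4]{BL}, so $X_\eps$ is ample of this type.

We have $F_0=\theta f$ and $Z=D\times\{0\}$. By \eqref{eq:expansion}, $\dot F=\theta'(0)f_u$, which is transverse to zero. Lemma \ref{lem:smoothing}(i) shows that $X_\eps$ is smooth.

\step{The real locus}
Over a real interval, complex conjugation is a fiberwise involution of a proper submersion. Its fixed locus is again a proper submersion, which gives the description of $A_\eps(\R)$.

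The function $\theta$ does not vanish on $E^1$. So the part of $X_\eps(\R)$ in $B(\R)\times E^1$ is diffeomorphic to $D(\R)\times E^1$.

On $E^0$ write $\theta(w)=r(w)\sin\pi w$, with $r$ positive and periodic. Extend the section $\pi f_u|_{D(\R)}$ to a smooth section $\gamma$, over $B(\R)$, of the real line bundle of which $f$ is a section. The family
\[
r(w)\,\big(f\sin\pi w+\eps\gamma\cos\pi w\big)
\]
on $B(\R)\times E^0$ has the same $F_0$ and $\dot F$ as ours, because $\pi r(0)=\theta'(0)$. By Lemma \ref{lem:smoothing}(ii) we may use its zero set instead. Identify $E^0$ with $\R\PP^1$ by $w\mapsto[\cos\pi w:\sin\pi w]$. The zero set is then, by definition, the blow-up of $B(\R)$ along $\{f=\gamma=0\}=P(\R)$.

The blow-down map has degree one modulo $2$ on each component, and its exceptional set is $P(\R)\times\R\PP^1$. So the blow-up adds $b_*(P(\R))$ to the total Betti number. This proves \eqref{eq:recursion}.
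\end{proof}

\section{Part (a) of main theorem: curves in abelian surfaces}\label{sec:curves}

A smooth curve $C=\{f=0\}$ of type $(a,b)$ has genus $ab+1$, and $\mc{O}(C)|_C$ has degree $2ab$. Thus $C$ is maximal once we find $ab+2$ ovals. Likewise, a nonzero section of $\mc{O}(C)|_C$ has only simple real zeros once we find $2ab$ distinct real ones.

\subsection{Primitive types}

\begin{lemma}\label{lem:curve1}
For every $d\geq1$ there is a smooth maximal curve $C=\{f=0\}$ of type $(1,d)$ in a real abelian surface $B$ with four real components, together with vectors $u,v\in\R^2$ and an oval $O$ of $C$, such that
\begin{enumerate}
\item[(i)] all $2d$ zeros of $f_u|_C$ are real and simple, and they lie on $O$;
\item[(ii)] $f_v$ has no zero on $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:factor} to the elliptic curve $E$, the theta function
\[
p(x)=\prod_{k=0}^{d-1}\theta(x-k/d)
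\]
and the direction $1\in\R$. The divisor consists of $d$ real points and its polar variety is empty. We obtain a curve $C=\{f=0\}$ of type $(1,d)$, with $f=F_\eps$, in a surface $B=A_\eps$ with four real components. It has $d+2$ ovals, so it is maximal.

Let $O$ be the oval deforming $E^1\times\{0\}$. The function $p$ does not vanish near the line $\operatorname{Im}x=1/2$, and $(1,0)\in\Lambda_\eps$. By \eqref{eq:expansion} and the implicit function theorem, $C$ is given near $O$ by a graph of period $1$,
\[
w=W_\eps(x)=-\eps\,\frac{p'(x)}{p(x)}+O(\eps^2),
\]
where the estimate also holds for derivatives. The oval $O$ is the part of this graph over $\operatorname{Im}x=1/2$. Indeed, the real structure near $O$ lifts to the map $(x,w)\mapsto(\bar x+i,\bar w-\eps\ell_i(1))$, which preserves the graph. In particular $W_\eps'$ is real along this line. Since $\partial_wf\neq0$ on the graph, (ii) holds with $v=(0,1)$.

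The real elliptic function $\sigma=-(p'/p)'$ is nonconstant and has period $1/d$. Choose a regular value $c$ of $\sigma|_{E^1}$ in the interior of its range. It is attained at least $2d$ times. As $W_\eps'/\eps\to\sigma$ together with its derivative, the equation $W_\eps'=\eps c$ has at least $2d$ solutions on $O$ for small $\eps$. Put $u=(1,\eps c)$. On the graph, $f_u=(\eps c-W_\eps')\,\partial_wf$, and (i) follows.
\end{proof}

\subsection{Nonprimitive types}

\begin{lemma}\label{lem:curve2}
Let $a\geq2$ and $a\mid b$. There is a smooth maximal curve $C=\{f=0\}$ of type $(a,b)$ in $B=E\times E$, disjoint from $E^1\times E^1$, with the following properties.
\begin{enumerate}
\item[(i)] For $u=(1,0)$, all $2ab$ zeros of $f_u|_C$ are real and simple.
\item[(ii)] There is a real section $q$ of $\mc{O}_B(C)$ whose zero set $\Sigma$ on $C$ consists of $2ab$ distinct real points, such that at least $ab+1$ components of $B(\R)\setminus C(\R)$ other than $E^1\times E^1$ have closures disjoint from $\Sigma$.
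\end{enumerate}
\end{lemma}

The curve will be $\varphi(x)=\psi(y)$ for real elliptic functions $\varphi,\psi$ of degrees $a,b$. We construct these first.

Choose $0<\alpha_1<\dots<\alpha_a<1/(4a)$ and put
\[
\varphi(x)=\prod_{k=1}^a\frac{\theta(x-\alpha_k)}{\theta(x-\alpha_k-1/a)}.
\]
This is a real elliptic function, because the sums of its zeros and of its poles differ by $1$. Going around $E^0$, we meet its $a$ zeros and then its $a$ poles. There is a critical point in each of the $a-1$ arcs between consecutive zeros, one in each of the $a-1$ arcs between consecutive poles, and at least two on $E^1$. By Riemann--Hurwitz these $2a$ points are all of its critical points. No critical value is $0$ or $\infty$.

Define points of $E^0$ by
\[
\xi_k=\alpha_k+\frac{1}{2a}\quad(k<a),\qquad \xi_a=\alpha_a+\frac{a+1}{2a}.
\]
They are distinct, and they lie in the two open arcs that join a zero of $\varphi$ to a pole. Also $\sum\xi_k=\sum\alpha_k+1$. Fix $0<\eta<1$ such that all critical values of $\varphi$, and all values $\varphi(\xi_k)$, have modulus in $(\eta,1/\eta)$. Then $\varphi$ has constant sign on $E^1$, and $\eta<|\varphi|<1/\eta$ there.

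\begin{claim}\label{claim:psi}
There are an odd real elliptic function $\psi$ of degree $b$ and points $1/2=y_0>y_1>\dots>y_b=0$ such that:
\begin{itemize}
\item $\psi$ has no zero or pole in $(0,1/2)$, and $|\psi|<\eta$ on $E^1$;
\item $|\psi(y_j)|<\eta$ for odd $j$, and $|\psi(y_j)|>1/\eta$ for even $j$;
\item $\psi(y_0)=\infty$ and $\psi(y_b)\in\{0,\infty\}$;
\item the fibers of $\psi$ are linearly equivalent to $[1/2]+(b-1)[0]$.
\end{itemize}
\end{claim}

\begin{proof}
Let $V=\wp-\wp(1/2)$, where $\wp$ is the Weierstrass function of $E$. It is positive on $(0,1/2)$ and bounded on $E^1$. The odd function $\wp'/V$ has simple poles at $0$ and $1/2$, and its two zeros lie on $E^1$. For $k\geq2$ and small distinct $\delta_j>0$, set
\[
\psi_k=\delta_1\frac{\wp'}{V}\prod_{j=2}^{k-1}(1+\delta_jV)^{(-1)^{j+1}}.
\]
At $0$ this function has a simple pole if $k$ is even, and a simple zero if $k$ is odd. Its other poles are $1/2$ and $\lfloor(k-1)/2\rfloor$ pairs of opposite points. So it has degree $k$, and its pole divisor is equivalent to $[1/2]+(k-1)[0]$.

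Take $y_1=1/4$, and choose $\delta_1$ so that $|\psi_2|<\eta$ at $y_1$ and on $E^1$. For $k=2,\dots,b-1$, proceed as follows. First choose $y_k\in(0,y_{k-1})$ so close to $0$ that $\psi_k(y_k)$ satisfies the required inequality. Then choose $\delta_k$ so small that $\psi_{k+1}$ still satisfies the strict inequalities at $y_1,\dots,y_k$ and on $E^1$. The function $\psi=\psi_b$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curve2}]
Let $C=\{\varphi(x)=\psi(y)\}$. It is a divisor of $\varphi^*\mc{O}(1)\boxtimes\psi^*\mc{O}(1)$, so it has type $(a,b)$. It misses $E^1\times E^1$, where $|\psi|<\eta<|\varphi|$.

\step{Smoothness and real tangents}
The function $\psi$ has opposite signs on the half circles $(0,1/2)$ and $(-1/2,0)$. Let $t$ be real with $\eta\leq|t|\leq1/\eta$. On the half circle where $\psi$ has the sign of $t$, each of the $b$ intervals $\pm(y_j,y_{j-1})$ contains a preimage of $t$. Thus
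\begin{equation}\label{eq:realfiber}
\psi^{-1}(t)\text{ consists of $b$ distinct points of }E^0.
\end{equation}
In particular, no critical value of $\varphi$ is a critical value of $\psi$. Hence $C$ is smooth. The zeros of $f_u|_C$ are the points of $C$ at which $x$ is critical for $\varphi$. By \eqref{eq:realfiber} there are $2ab$ such points, all real. This proves (i).

\step{Ovals and complementary regions}
Call a component of $B(\R)\setminus C(\R)$ a \emph{region}. We treat the three remaining real tori separately.

\emph{The torus $E^1\times E^0$.} Choose the half circle on which $\psi$ has the sign of $\varphi|_{E^1}$. In each of the $b$ annuli $E^1\times\pm[y_j,y_{j-1}]$, we have $|\varphi|<|\psi|$ on one boundary circle and $|\varphi|>|\psi|$ on the other. So $C$ avoids these two circles and separates them inside the annulus. This gives at least $b$ ovals and at least $b$ regions.

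\emph{The torus $E^0\times E^1$.} The set $\varphi^{-1}[-\eta,\eta]$ is a union of $a$ disjoint arcs $J_k\subset E^0$, each mapped homeomorphically onto $[-\eta,\eta]$. Since $|\psi|<\eta$ on $E^1$, the curve avoids and separates the boundary circles of each annulus $J_k\times E^1$. This gives at least $a$ ovals and at least $a$ regions.

\emph{The torus $E^0\times E^0$.} Let $1\leq j\leq b-1$. If $j$ is odd, let $I$ be one of the $a-1$ closed arcs between consecutive zeros of $\varphi$. If $j$ is even, let $I$ be one of the $a-1$ closed arcs between consecutive poles. Consider the rectangle
\[
R_{I,j}=I\times\pm[y_{j+1},y_{j-1}],
\]
with the sign chosen so that $\varphi$ and $\psi$ have the same sign in its interior. Let $x_I$ be the critical point of $\varphi$ in $I$. For odd $j$, we have $|\varphi|<|\psi|$ on the boundary of the rectangle and $|\varphi|>|\psi|$ at $(x_I,\pm y_j)$. For even $j$, both inequalities are reversed. In either case the interior of $R_{I,j}$ contains an oval and a whole region. There are $(a-1)(b-1)$ rectangles, and their interiors are disjoint.

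So far we have
\[
b+a+(a-1)(b-1)=ab+1
\]
ovals, and the same number of regions. By \eqref{eq:realfiber}, the curve has a point in $E^0\times E^0$ with $x=\xi_1$. This point is outside all the rectangles, so it lies on a further oval. Hence $C$ is maximal.

\step{The section $q$}
Since $\sum\xi_k\equiv\sum\alpha_k \bmod 1$, there is a real section $q_1$ of $\varphi^*\mc{O}(1)$ with divisor $\sum[\xi_k]$. For distinct small real numbers $t_1,\dots,t_{b-1}$, Claim \ref{claim:psi} gives a real section $q_2$ of $\psi^*\mc{O}(1)$ with divisor
\[
[t_1]+\dots+[t_{b-1}]+\big[\tfrac12-\textstyle\sum t_j\big].
\]
Put $q=q_1(x)q_2(y)$. By \eqref{eq:realfiber}, the factor $q_1$ vanishes at $ab$ points of $C\cap(E^0\times E^0)$, all outside the rectangles.

At each zero of $q_2$, the value of $\psi$ is close to $0$ or $\infty$. This value therefore has $a$ preimages under $\varphi$ in $E^0$, close to the zeros or the poles respectively. We get $ab$ further points of $C\cap(E^0\times E^0)$. As the $t_j$ tend to zero, these points tend to points of $C$ with $y=y_0$ or $y=y_b$. Such a limit point is not interior to a rectangle, and it is not on the boundary of one, since $C$ avoids those boundaries. So for small $t_j$ these $ab$ points also lie outside the rectangles.

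Thus $\Sigma$ consists of $2ab$ distinct points of $E^0\times E^0$ outside the rectangles. It avoids the closures of the $ab+1$ regions found above, which proves (ii).
\end{proof}

Lemmas \ref{lem:curve1} and \ref{lem:curve2} together prove Theorem \ref{thm:main}(a).

\section{Part (b) of main theorem: surfaces in abelian threefolds}\label{sec:three}

\subsection{Types $(1,a,b)$}\label{sec:primitive}
Here $h=ab$. Take $C\subset B$ and $u$ from Lemma \ref{lem:curve1} if $a=1$, and from Lemma \ref{lem:curve2} if $a\geq2$. Then $C(\R)$ consists of $h+2$ circles, $B(\R)$ consists of four tori, and $P_u$ is transverse and consists of $2h$ real points. Lemma \ref{lem:factor} gives a smooth real surface $X$ of type $(1,a,b)$ with
\[
b_*(X(\R))=2(2h+4)+16+2h=6h+24.
\]
It is maximal by Claim \ref{claim:betti}.

\subsection{Types $(2,a,b)$}
Here $2\mid a\mid b$ and $h=2ab$. Take $C=\{f=0\}\subset B$, $q$ and $\Sigma$ from Lemma \ref{lem:curve2}.

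The function $\kappa(w)=\rho(w+i/2)$ is real of degree two. Both of its zeros lie on $E^0$, and it has no pole there. So it maps $E^0$ onto an interval $[m_-,m_+]$ with $m_-<0<m_+$. Each interior value has two preimages, and each endpoint has one. Write $\kappa=s/s'$, where $s,s'$ are real sections of a degree two line bundle without common zeros, and define
\[
X=\{fs+\eps qs'=0\}\subset B\times E.
\]
This divisor has type $(2,a,b)$. Since $q|_C$ has simple zeros, Lemma \ref{lem:smoothing}(i) shows that $X$ is smooth for small $\eps>0$.

The section $s$ does not vanish on $E^1$. So the part of $X(\R)$ over $E^1$ is diffeomorphic to $C(\R)\times E^1$, a union of $ab+2$ tori. Let $Y$ be the part over $E^0$, and put
\[
r=-\eps q/f:\ B(\R)\setminus\Sigma\longrightarrow\R\PP^1.
\]
The fiber of the projection $Y\to B(\R)$ over a point of $\Sigma$ is a circle. Over any other point $z$ it is $\{w\in E^0:\kappa(w)=r(z)\}$.

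\begin{claim}
For small $\eps>0$ we have $b_0(Y)\geq ab+4$ and $\chi(Y)=-4ab$.
\end{claim}

\begin{proof}
Let $U$ be one of the $ab+1$ regions in Lemma \ref{lem:curve2}(ii). On its boundary $f=0$ and $q\neq0$, so $r=\infty$ there. Hence $U\cap r^{-1}[m_-,m_+]$ is compact, and it is nonempty for small $\eps$. The part of $Y$ over $U$ is therefore nonempty, open and closed. Over $E^1\times E^1$, where $f$ does not vanish, $Y$ has two components, one for each zero of $s$. The circle over a point of $\Sigma$ lies on yet another component. This proves $b_0(Y)\geq ab+4$.

For the Euler characteristic we use the additivity of $\chi_c$, the version with compact supports. Let $N=|\Sigma|=2ab$, and let $K$ be the closed arc $\R\PP^1\setminus(m_-,m_+)$. For $t\in K$, the curve $f+(\eps/t)q=0$ is close to $C$, hence smooth, and it passes through $\Sigma$. Thus
\[
r^{-1}(K)\cong(C(\R)\setminus\Sigma)\times K.
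\]
This set has $\chi_c=-N$, and so do the two fibers $r^{-1}(m_\pm)$. It follows that
\[
\chi_c\big(r^{-1}(m_-,m_+)\big)=\chi(B(\R))-N-(-N)=0.
\]
The fibers of $Y$ have two points over this last set, one point over $r^{-1}(m_\pm)$, and are circles over $\Sigma$. All other fibers are empty. So $\chi(Y)=-2N=-4ab$.
\end{proof}

The closed surface $X(\R)$ thus has at least $2ab+6=h+6$ components, and its Euler characteristic is $-2h$. Therefore
\[
b_*(X(\R))=4\,b_0(X(\R))-\chi(X(\R))\geq6h+24.
\]
This completes the proof of Theorem \ref{thm:main}(b).

\section{Part (c) of main theorem: threefolds in abelian fourfolds}\label{sec:four}

To apply Lemma \ref{lem:factor} once more, we need a polar curve with many ovals. Fix the data $B$, $C=\{f=0\}$, $u$, $v$ and $O$ of Lemma \ref{lem:curve1}. Apply \eqref{eq:F} to $f$ and $u$, with a new small parameter $\eps$, and denote the resulting surface by $S_\eps=\{F_\eps=0\}\subset A_\eps$. By Section \ref{sec:primitive}, it is smooth and maximal of type $(1,1,d)$.

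\begin{lemma}\label{lem:polar}
Fix a sufficiently small $t>0$. For small $\eps>0$, the polar curve of $S_\eps$ in the direction $(\eps tv,1)\in\R^3$ is transverse and has at least $6d+2$ ovals.
\end{lemma}

\begin{proof}\mbox{}
\step{A curve in $C\times E$}
Consider the real curve
\[
\Gamma_t=\{(\theta\theta''-\theta'^2)f_u+t\,\theta^2f_v=0\}\subset C\times E.
\]
Both $\theta^2$ and $\theta\theta''-\theta'^2=\theta^2\rho$ are sections of $\mc{O}_E(2[0])$. The second has two simple zeros $w_1,w_2\in E^1$. Hence
\[
\Gamma_0=(P_u\times E)\cup(C\times\{w_1,w_2\}).
\]
This curve has $4d$ nodes, all on $O\times E^1$. The section $\theta^2f_v$ is nonzero at the nodes, so $\Gamma_t$ is cut out transversally for small $t\neq0$ by Lemma \ref{lem:smoothing}(i).

The $2d$ circles $P_u\times E^0$ avoid the nodes, so they persist. The same holds for the $2(d+1)$ circles $O'\times\{w_j\}$, where $O'\neq O$ is an oval of $C$.

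On the torus $O\times E^1$, the equation of $\Gamma_t$ is
\[
\rho(w)\cdot\frac{f_u}{f_v}=-t.
\]
The real function $f_u/f_v$ on $O$ changes sign at each of its $2d$ zeros, and $\rho$ changes sign at $w_1$ and $w_2$. So the zero set of the product divides the torus into $4d$ rectangles, and the product is negative on the interiors of $2d$ of them. For small $t>0$, each of these $2d$ rectangles contains an oval of $\Gamma_t$ in its interior. Altogether $\Gamma_t$ has at least
\[
2d+2(d+1)+2d=6d+2
\]
ovals. Fix such a $t$.

\step{The polar curves converge to $\Gamma_t$}
The polar curve is defined by $F_\eps=G_\eps=0$, where $G_\eps=\partial_wF_\eps+\eps t\,\partial_vF_\eps$. By \eqref{eq:expansion},
\[
F_\eps=\theta f+\eps\,\theta'f_u+O(\eps^2),\qquad
G_\eps=\theta'f+\eps\,(\theta''f_u+t\,\theta f_v)+O(\eps^2).
\]
On the universal cover, the function
\[
H_\eps=\frac{\theta G_\eps-\theta'F_\eps}{\eps}
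\]
therefore extends holomorphically to $\eps=0$, with
\[
H_0=(\theta\theta''-\theta'^2)f_u+t\,\theta^2f_v.
\]
For $\eps\neq0$, the set $\{F_\eps=G_\eps=H_\eps=0\}$ is the lift of the polar curve. For $\eps=0$ it is the lift of $\Gamma_t$, because $\theta$ and $\theta'$ have no common zero. These sets thus descend to a closed subset $\mc{P}$ of the total space of the family $A_\eps$.

We have $\theta G_\eps=\theta'F_\eps+\eps H_\eps$. So where $\theta\neq0$, the set $\mc{P}$ is defined by $(F_\eps,H_\eps)$, and where $\theta'\neq0$, it is defined by $(G_\eps,H_\eps)$. For $\eps\neq0$, the relevant pair generates the same ideal as $(F_\eps,G_\eps)$. For $\eps=0$, it generates the ideal $(f,H_0)$, which cuts out $\Gamma_t$ transversally.

It follows that $\mc{P}$ is a proper submersion over a neighborhood of $\eps=0$, and that the polar curves are transverse for small $\eps\neq0$. By Ehresmann's theorem, for small real $\eps$ their real loci are diffeomorphic to $\Gamma_t(\R)$.
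\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Fix $t$ and $\eps$ as in Lemma \ref{lem:polar}, and let $P$ be the polar curve. The real locus of $A_\eps$ consists of eight $3$-tori. Thus
\[
b_*(S_\eps(\R))=6d+24,\qquad b_*(A_\eps(\R))=64,\qquad b_*(P(\R))\geq12d+4.
\]
Apply Lemma \ref{lem:factor} to $S_\eps\subset A_\eps$ and the direction $(\eps tv,1)$. We obtain a smooth real hypersurface $X$ of type $(1,1,1,d)$ with
\[
b_*(X(\R))\geq2(6d+24)+64+(12d+4)=24d+116.
\]
By Claim \ref{claim:betti} and \eqref{eq:smith}, equality holds and $X$ is maximal. Taking $d=1$ gives a smooth maximal theta divisor on an abelian fourfold.
\end{proof}

\section{Notation}

{\bf Sections 1 and 2}
\begin{itemize}
\item $b_*$ is the total Betti number with $\Z/2$ coefficients, and $\chi$ is the Euler characteristic.
\item $(d_1,\dots,d_g)$ is the type of a polarization, and $h=d_1\cdots d_g$.
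\item $\dot F$ is the first order term of a smoothing, restricted to the double locus $Z$.
\end{itemize}

{\bf Section 3}
\begin{itemize}
\item $E=\C/(\Z+i\Z)$, with real circles $E^0$ and $E^1$.
\item $\theta$ is the odd theta function of $E$, and $\rho=(\theta'/\theta)'$.
\item $f_u$ is a directional derivative, and $P_u$ is its polar variety.
\item $F_\eps$ is the lattice sum \eqref{eq:F}, with divisor $X_\eps\subset A_\eps$.
\end{itemize}

{\bf Sections 4 to 6}
\begin{itemize}
\item $O$ is the oval containing $P_u$ on the curve of type $(1,d)$.
\item $\varphi,\psi$ are the elliptic functions defining the curve of type $(a,b)$.
\item $\Sigma$ is the set of common zeros of $f$ and $q$.
\item $\Gamma_t\subset C\times E$ is the limit of the polar curves of the surfaces $S_\eps$.
\end{itemize}

\end{document}
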